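\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Sweepouts and the smallest eigenvalue]{Sweepouts and the smallest
positive eigenvalue of fibered hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baik, Gekhtman and Hamenst\"adt proved that a closed hyperbolic 3-manifold
$M$ fibering over the circle with fiber of genus $g$ satisfies
$\lambda_1(M)\leq C(g)\log\vol(M)/\vol(M)^{2^{2g-2}/(2^{2g-2}-1)}$, and that
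the exponent is optimal. We give a short proof of both statements which uses
neither the model manifold nor the curve complex. Our examples show in
addition that the logarithm cannot be removed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a closed Riemannian manifold $M$, the smallest positive eigenvalue
$\lambda_1(M)$ of the Laplacian is the largest constant for which
\[
\lambda_1(M)\,\min_{a\in\mathbb{R}}\int_M(f-a)^2\leq\int_M|\nabla f|^2
\]
holds for all Lipschitz functions $f$.

If $M$ is a hyperbolic 3-manifold, this number is tied to the volume. Schoen
\cite{S82} bounded it from below by a multiple of $\vol(M)^{-2}$. When the
Heegaard genus is bounded, the inequalities of Buser \cite{Bu82} and Lackenby
\cite{L06} bound it from above by a multiple of $\vol(M)^{-1}$. White
\cite{W13} improved this to $\vol(M)^{-2}$ when the injectivity radius is
also bounded from below.

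We consider \emph{hyperbolic mapping tori of genus $g$}, that is, closed
oriented hyperbolic 3-manifolds which fiber over the circle with fiber a
closed surface $S$ of genus $g\geq2$. For these the correct exponent was found
by Baik, Gekhtman and Hamenst\"adt \cite[Theorem 1]{BGH20}, who report that
Lenzhen and Souto obtained a version of the result independently. Put
\[
h=2g-2,\qquad \alpha=\frac{2^h}{2^h-1}.
\]
Our purpose is to give a simple proof of their theorem, in the following
sharper form.

\begin{thm}\label{main}
For each $g\geq2$ there is a number $C=C(g)>0$ such that the following holds.
\begin{enumerate}
\item Every hyperbolic mapping torus $M$ of genus $g$ satisfies
\[\lambda_1(M)\leq \frac{C\log\vol(M)}{\vol(M)^{\alpha}}.\]
\item There are hyperbolic mapping tori $M_k$ of genus $g$ with
$\vol(M_k)\to\infty$ and
\[\lambda_1(M_k)\geq \frac{\log\vol(M_k)}{C\vol(M_k)^{\alpha}}.\]
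\end{enumerate}
\end{thm}

In \cite{BGH20} the second part is proved without the logarithm, and whether
the logarithm is needed is left open. That paper also has separate theorems on
typical and random mapping tori, which we do not discuss.

The proof in \cite{BGH20} determines the shape of the thick part of $M$. It
uses hierarchies and the bilipschitz model of Minsky and of Brock, Canary and
Minsky \cite{Mi10,BCM12} to show that the thick part is quasi-isometric to a
``generalized array of circles''. The eigenvalues of these graphs are then
transferred to $M$ by theorems of Mantuano \cite{Ma05} and Hamenst\"adt
\cite{H19}.

We show that the shape is not needed. The manifold is swept out by hyperbolic
surfaces, each of which meets the thick part in at most $h$ pieces of bounded
diameter. In any graph with such a sweep, however much it backtracks, a
solution of the equation $\Delta\psi=-1$ singles out a small set of vertices
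which absorbs one of the pieces for a long stretch of the sweep. Induction on
the number of pieces gives the exponent $\alpha$. The examples are Dehn
fillings of manifolds glued from regular ideal octahedra, and their eigenvalue
is estimated by the Cauchy--Schwarz inequality.

Besides the thick-thin decomposition, we quote three results: the sweepouts of
Thurston and Canary, Agol's octahedral link complements, and the hyperbolic
Dehn filling theorem. Several other ingredients are proved here but are not
new. The nested pattern of the examples, with lengths $k,k^2,k^4,\dots$, is
taken from \cite{BGH20}. Proposition~\ref{compare} is a discrete form of
\cite[Theorem 2]{H19}, with the usual passage to a net as in \cite{Ma05}.
Lemma~\ref{tube} is in the spirit of \cite{DR86}, and the summation in
Proposition~\ref{poincare} is the path method of \cite{DS91}. Our notion of
width is a coarse relative of the cutwidth of a graph (compare \cite{NSS25}),
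and the halving in Lemma~\ref{halve} is a familiar device from the theory of
graph separators.

The paper is arranged as follows. Section~\ref{thick} associates to $M$ a graph
and bounds its width. Section~\ref{graphs} bounds the first eigenvalue of a
graph in terms of its width. The first part of Theorem~\ref{main} is deduced in
Section~\ref{smallest}, and the second is proved in Section~\ref{examples}.
We write $A\preceq B$ if $A\leq CB$ with $C$ depending only on $g$, and
$A\asymp B$ if $A\preceq B\preceq A$.

\section{The thick part of a mapping torus}\label{thick}

The goal of this section is to replace the thick part of a mapping torus by a
graph which can be swept out with $h$ bounded pieces.

Fix a Margulis constant $\mu<1$. In a closed oriented hyperbolic 3-manifold
$M$, the points of injectivity radius less than $\mu/2$ form a disjoint union
of tubes about closed geodesics. In a tube with core of length $\ell<1$ the
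metric is
\begin{equation}\label{metric}
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2 .
\end{equation}
The flat torus at distance $r$ from the core has area $\pi\ell\sinh 2r$ and
encloses the volume $\pi\ell\sinh^2r$. From each tube of radius $R\geq3$ remove
the concentric open tube of radius $R-1$. We call the removed tubes
\emph{deep}, and their complement $M_0$ the \emph{thick part}. It is connected,
and $\vol(M_0)\geq\vol(M)/2$ because $\sinh^2(R-1)\leq\frac12\sinh^2R$. Every
point of $M_0$ is within distance $3$ of a point of injectivity radius at least
$\mu/2$. Hence there is a universal $\epsilon\in(0,\mu/20)$ such that the
injectivity radius is at least $10\epsilon$ on the $1$-neighborhood of $M_0$.

Let $X\subset M_0$ be a maximal set of points at mutual distance at least
$\epsilon$. Join two points of $X$ by an edge, realized as a shortest geodesic,
if their distance is at most $3\epsilon$. The resulting graph $G(M)$ is
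connected and has at least two vertices. Comparing volumes shows that
$\vol(M)\preceq|X|$, and that a subset of $M$ of diameter at most $D$ contains
a number of vertices bounded in terms of $D$.

\begin{definition}\label{width}
Let $G$ be a finite connected graph with vertex set $X$, $|X|\geq2$, together
with a family of subsets of $X$ called \emph{clusters}. We call $G$
\emph{$b$-bounded} if each vertex has at most $b$ neighbors, and the union of
all clusters containing any given vertex has at most $b$ elements.

For $A\subset U\subset X$ let $\partial_UA$ be the set of edges joining $A$ to
$U-A$, and put $\partial A=\partial_XA$. A \emph{sweep} of $U$ is a sequence
$\emptyset=A_0,A_1,\dots,A_m=U$ of subsets of $U$ in which consecutive sets
differ by at most one vertex. The set $U$ has \emph{width at most $k$} if it
has a sweep such that, for each $i$, the endpoints of the edges in
$\partial_UA_i$ can be covered by $k$ clusters.
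\end{definition}

The sets of a sweep need not increase. Intersecting them with a subset of $U$
shows that every subset of a set of width at most $k$ has width at most $k$.

The fibration enters only through the following classical result.

\begin{theorem}[Thurston, Canary]\label{sweepout}
Let $M$ be a hyperbolic mapping torus with monodromy $\phi:S\to S$. There is a
continuous map $F:S\times[0,1]\to M$ with the following properties.
\begin{enumerate}
\item $F$ descends to a homotopy equivalence from
$S\times[0,1]/(p,1)\sim(\phi(p),0)$ to $M$.
\item Each map $F_t=F(\cdot,t)$ is $1$-Lipschitz for some hyperbolic metric on
$S$.
\end{enumerate}
\end{theorem}

This is the interpolation of simplicial hyperbolic surfaces from
\cite[Sections 4--5]{C96}, applied in the infinite cyclic cover of $M$ to a
one-vertex surface and its translate under the deck group. The Ahlfors--Schwarz
lemma allows each cone metric to be replaced by the hyperbolic metric in its
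conformal class; see the proof of \cite[Lemma 4.2]{Br03} and the discussion of
\cite[Theorem 2.1]{APT22}.

\begin{proposition}\label{model}
There are numbers $D,b$ depending only on $g$ with the following property. Let
$M$ be a hyperbolic mapping torus of genus $g$, and take as clusters the
subsets of $X$ of diameter at most $D$ in $M$. Then $G(M)$ is $b$-bounded, and
$X$ contains a set $U$ of width at most $h$ with $|X-U|\leq hb$.
\end{proposition}

\begin{proof}
By the collar lemma \cite[Chapter 4]{Bu92}, the points of injectivity radius at
least $\epsilon$ on a hyperbolic surface of genus $g$ form the complement of
disjoint essential annuli. Each component has negative Euler characteristic, so
there are at most $h$ components. Since the area is $2\pi h$, their diameters
are at most some $D_0=D_0(g)$. Put $D=D_0+8\epsilon$. Then $G(M)$ is
$b$-bounded for some $b=b(g)$.

Let $F$ be as in Theorem~\ref{sweepout}, and let $Y_t$ be the set of vertices
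at distance at most $4\epsilon$ from $F_t(S)$. As $F_t$ is $\pi_1$-injective
and $1$-Lipschitz, a point of $S$ which is mapped within $4\epsilon$ of a
vertex has injectivity radius at least $\epsilon$. So $Y_t$ is covered by $h$
clusters. Put $U=X-Y_0$.

For $x\in M$ outside $F_0(S)\cup F_t(S)$, let $u(t,x)$ be the degree mod $2$ of
$F|S\times[0,t]$ over $x$. This function is locally constant where it is
defined. Moreover $u(0,x)=0$ and $u(1,x)=1$ for all $x$ outside
$F_0(S)=F_1(S)$. Choose $0=t_0<\dots<t_n=1$ so that $F_t$ is uniformly
$\epsilon$-close to $F_{t_i}$ for $t\in[t_i,t_{i+1}]$. Let $V_i$ be the set of
$x\in U$ for which $u(t_i,x)$ is defined and equals $1$. Then $V_0=\emptyset$
and $V_n=U$. We obtain a sweep of $U$ by passing from $V_i$ to $V_{i+1}$
through changing the vertices of their symmetric difference one at a time.

Let $A$ be a set which occurs in this passage. Let $e$ be an edge with both
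endpoints in $U$ and at least one endpoint outside $Y_{t_i}$. Then $e$ is
disjoint from $F_0(S)$ and from $F_t(S)$ for all $t\in[t_i,t_{i+1}]$, so $u$ is
constant on $[t_i,t_{i+1}]\times e$. Thus both endpoints of $e$ lie in
$V_i\cap V_{i+1}$ or both lie outside $V_i\cup V_{i+1}$, and
$e\notin\partial_UA$. Hence the endpoints of all edges of $\partial_UA$ lie in
$Y_{t_i}$, which is covered by $h$ clusters.
\end{proof}

\section{Graphs of bounded width}\label{graphs}

In this section $G$ is any $b$-bounded graph, and implied constants depend only
on $b$ and $h$. For $f:X\to\mathbb{R}$ put
\[\E(f)=\sum_{\text{edges }xy}(f(x)-f(y))^2 .\]
Let $\lambda_1(G)$ be the minimum of $\E(f)/\sum f^2$ over all $f\neq0$ of mean
zero, and put $T=2/\lambda_1(G)$. If $f$ is supported on at most half of the
vertices and has mean $\bar f$, then $|X|\bar f^2\leq\frac12\sum f^2$ by the
Cauchy--Schwarz inequality. For such $f$ we therefore have
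\begin{equation}\label{dirichlet}
\sum f^2\leq T\,\E(f).
\end{equation}
In particular $|U|\leq T|\partial U|$ whenever $|U|\leq|X|/2$, and $T\geq1/b$.
Our goal is to improve the first of these inequalities for sets of bounded
width.

\begin{proposition}\label{isoperimetric}
If $U$ has width at most $k\leq h$ and $|U|\leq|X|/2$, then
\[|U|\preceq T^{1-2^{-k}}|\partial U|.\]
\end{proposition}

Sweeps are always chosen as in the definition of width, so that
$|\partial_UA_i|\leq hb^2$. Put $\beta=2(b+hb^2)+1$. The first lemma reduces
the proposition to sets with bounded boundary.

\begin{lemma}\label{halve}
A set $U$ of width at most $h$ with $\partial U\neq\emptyset$ has a subset $U'$
with $|\partial U'|\leq\beta$ and $|U|\leq2|U'||\partial U|$.
\end{lemma}

\begin{proof}
Along a sweep of $U$, the number of edges from $A_i$ to $X-U$ goes from $0$ to
$|\partial U|$ in steps of at most $b$. Stop when it is within $b$ of
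$|\partial U|/2$, and let $U_1$ be the larger of the sets $A_i$ and $U-A_i$.
Then
\[|U_1|\geq|U|/2,\qquad |\partial U_1|\leq|\partial U|/2+b+hb^2 .\]
Do this $n$ times in all, where $|\partial U|\leq2^n<2|\partial U|$.
\end{proof}

The second lemma lowers the width.

\begin{lemma}\label{reduce}
Let $U\neq\emptyset$ have width at most $k$, where $1\leq k\leq h$. Assume that
$|U|\leq|X|/2$ and $|\partial U|\leq\beta$. Then there are sets $W\subset U$ and
$H\subset X$ such that $W-H$ has width at most $k-1$ and
\[|U|\preceq|W|+1,\qquad|\partial W|\preceq1,\qquad|H|\preceq T/|U|.\]
\end{lemma}

\begin{proof}
By \eqref{dirichlet} the form $\E$ is positive definite on functions supported
in $U$. So there is a function $\psi$ supported in $U$ with
\begin{equation}\label{torsion}
\sum_{y\sim x}(\psi(x)-\psi(y))=1\qquad\text{for all }x\in U .
\end{equation}
Multiplying by $\psi(x)$ and summing gives
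$\E(\psi)=\sum\psi\leq(|U|\,T\,\E(\psi))^{1/2}$, and hence
$\E(\psi)\leq T|U|$. Put $\eta=2^{-\beta-2}/\beta$ and call an edge $xy$
\emph{heavy} if $|\psi(x)-\psi(y)|>\eta|U|$. There are at most
$T/(\eta^2|U|)$ heavy edges. Let $H$ be the union of all clusters which contain
an endpoint of a heavy edge. Then $|H|\preceq T/|U|$.

Let $(A_i)$ be a sweep of $U$. Summing \eqref{torsion} over $A_i$ gives
\[|A_i|=\sum_{x\in A_i,\ y\notin A_i,\ y\sim x}(\psi(x)-\psi(y)).\]
The terms with $y\notin U$ correspond to a subset of $\partial U$, so their sum
is one of at most $2^\beta$ numbers which do not depend on $i$. The other terms
correspond to the at most $\beta$ edges of $\partial_UA_i$. If none of these is
heavy, they contribute at most $2^{-\beta-2}|U|$ in absolute value. In that
case $|A_i|$ lies in a fixed union of at most $2^\beta$ intervals of total
length at most $|U|/2$. Consequently there is an open interval
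$I\subset[0,|U|]$ of length $|I|\geq|U|/(2^{\beta+1}+2)$ such that
$\partial_UA_i$ contains a heavy edge whenever $|A_i|\in I$.

If $|I|\leq2$ we can take $W=\emptyset$. Otherwise, since $|A_i|$ goes from $0$
to $|U|$ in steps of at most one, there are $p\leq q$ with $|A_i|\in I$ for all
$p\leq i\leq q$ and $|A_q|-|A_p|\geq|I|-2$. Put $W=A_q-A_p$. Then
$|W|\geq|I|-2$ and $|\partial W|\leq|\partial A_p|+|\partial A_q|\leq4\beta$.

The sets $A_i\cap(W-H)$, $p\leq i\leq q$, form a sweep of $W-H$. For each such
$i$, one of the $k$ clusters covering the endpoints of $\partial_UA_i$ contains
an endpoint of a heavy edge. This cluster lies in $H$, so the other $k-1$
clusters suffice for $W-H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{isoperimetric}]
We use induction on $k$. A set $U$ of width zero contains no edge, since the
first set of a sweep to contain an endpoint of that edge would not contain the
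other one. Thus $|U|\leq|\partial U|$.

Now let $k\geq1$. By Lemma~\ref{halve} it suffices to show that
$|U|\preceq T^{1-2^{-k}}$ when $U\neq\emptyset$ and $|\partial U|\leq\beta$. In
this case $1\leq\beta T/|U|$, so the sets of Lemma~\ref{reduce} satisfy
\[|\partial(W-H)|\leq|\partial W|+b|H|\preceq T/|U|.\]
The induction hypothesis for $W-H$ and the inequality $T\geq1/b$ give
\[|U|\preceq1+|H|+|W-H|\preceq T^{1-2^{1-k}}\cdot\frac{T}{|U|}.\]
Multiply by $|U|$ and take the square root.
\end{proof}

\begin{corollary}\label{graphbound}
If $X$ contains a set $U$ of width at most $h$ with $|X-U|\leq hb$, then
$\lambda_1(G)\preceq|X|^{-\alpha}$.
\end{corollary}

\begin{proof}
A sweep of $U$ contains a set $A$ with $|A|=\lfloor|U|/2\rfloor$, and
$|\partial A|\leq2hb^2$. By Proposition~\ref{isoperimetric},
$|X|\leq hb+1+2|A|\preceq T^{1-2^{-h}}=T^{1/\alpha}$.
\end{proof}

\section{The smallest eigenvalue of mapping tori}\label{smallest}

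We now return from the graph to the manifold. The logarithm is the cost of
extending a function into the deep tubes.

\begin{proposition}\label{compare}
Every closed oriented hyperbolic 3-manifold $M$ satisfies
\[\lambda_1(M)\preceq\log(\vol(M)+3)\,\lambda_1(G(M)).\]
\end{proposition}

\begin{proof}
Let $f:X\to\mathbb{R}$ be a function of mean zero which realizes
$\lambda_1(G(M))$. On $M_0$ define
\[
\omega_x(p)=\max\{0,\,d(p,X)+\epsilon/2-d(p,x)\},\qquad
u=\frac{\sum_{x}f(x)\omega_x}{\sum_{x}\omega_x}.
\]
The functions $\omega_x$ are $2$-Lipschitz and their sum is at least
$\epsilon/2$. Those which do not vanish near a given point $p$ belong to
vertices within $3\epsilon/2$ of $p$, and these vertices are pairwise adjacent.
So $|\nabla u|^2(p)\preceq\sum(f(x)-f(y))^2$, the sum being over the edges with
both endpoints within $3\epsilon/2$ of $p$.

The lifts of the deep tubes to $\mathbb{H}^3$ are convex and at mutual distance
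at least $2$. Hence for $x\in X$ the ball $B(x,2\epsilon)$ meets $\partial M_0$
in a set of bounded area, and at least half of $B(x,\epsilon/4)$ lies in $M_0$.
The balls $B(x,\epsilon/4)$ are disjoint, and $u=f(x)$ on
$B(x,\epsilon/4)\cap M_0$. Therefore
\begin{equation}\label{net}
\int_{M_0}|\nabla u|^2+\int_{\partial M_0}|\nabla u|^2\preceq\E(f),\qquad
\sum f^2\preceq\min_a\int_{M_0}(u-a)^2 ,
\end{equation}
where on $\partial M_0$ we use the tangential gradient.

Let $\Sigma$ be the boundary of a deep tube of radius $\rho\geq2$. By
\eqref{metric} we have $\diam\Sigma\preceq e^\rho$. The flat torus $\Sigma$ has
injectivity radius at least $\epsilon$, so also
$\diam\Sigma\preceq\area\Sigma\preceq\vol(M)$. Put
\[L=\min\{\rho-1,\ \log(\vol(M)+3)\}\geq1 ,\]
so that $\diam\Sigma\preceq e^L$. If $\bar u$ is the mean of $u$ on $\Sigma$,
the Poincar\'e inequality for flat tori gives
\begin{equation}\label{torus}
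\int_\Sigma(u-\bar u)^2\leq(\diam\Sigma)^2\int_\Sigma|\nabla u|^2
\preceq e^{2L}\int_\Sigma|\nabla u|^2 .
\end{equation}
Extend $u$ to the tube as $\bar u+\chi(r)(u\circ\Pi-\bar u)$. Here $\Pi$ is the
radial projection to $\Sigma$, and $\chi$ equals $0$ for $r\leq\rho-L$, equals
$1$ for $r\geq\rho-L+1$, and is linear in between.

On the torus at distance $r\in[1,\rho]$ from the core, the two stretch factors
of $\Pi$ have ratio at most $\coth1<2$. So $\Pi$ changes Dirichlet integrals by
a factor of at most $2$, and the derivatives tangent to these tori contribute
at most $2L\int_\Sigma|\nabla u|^2$ to the energy of the extension. The radial
derivative is supported in $\rho-L\leq r\leq\rho-L+1$, where the tori have area
at most $e^{2-2L}\area\Sigma$. By \eqref{torus} its contribution is
$\preceq\int_\Sigma|\nabla u|^2$.

Summing over the deep tubes and using \eqref{net}, we obtain a Lipschitz
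function $u$ on $M$ with $\int_M|\nabla u|^2\preceq\log(\vol(M)+3)\,\E(f)$ and
$\sum f^2\preceq\min_a\int_M(u-a)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Proposition~\ref{model} and Corollary~\ref{graphbound} give
$\lambda_1(G(M))\preceq|X|^{-\alpha}\preceq\vol(M)^{-\alpha}$. Now apply
Proposition~\ref{compare}.\footnote{To write $\log\vol(M)$ in place of
$\log(\vol(M)+3)$ one needs the volume to exceed $1$ by a definite amount, as
is implicit in the statement in \cite{BGH20}. The only closed oriented
hyperbolic 3-manifolds of volume at most $1.017$ are the Weeks manifold, the
Meyerhoff manifold and Vol3 \cite[Theorem 1.6]{GHMTY}. They are rational
homology spheres and so do not fiber.}
\end{proof}

For lower bounds we need to know that a function of small energy cannot
concentrate in the deep tubes.

\begin{lemma}\label{tube}
Every smooth function $f$ on a closed oriented hyperbolic 3-manifold $M$
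satisfies
\[\int_Mf^2\leq3\int_{M_0}f^2+2\int_M|\nabla f|^2 .\]
\end{lemma}

\begin{proof}
On a Margulis tube of radius $R\geq3$ put $v=\min\{1,R-r\}f$. Since
$\operatorname{div}\nabla r=\coth r+\tanh r\geq2$, integration by parts over
the tube gives
\[
2\int v^2\leq\int v^2\operatorname{div}\nabla r=-2\int v\,\partial_rv
\leq\int v^2+\int|\nabla v|^2 .
\]
Thus $\int_{r\leq R-1}f^2\leq\int|\nabla v|^2\leq
2\int|\nabla f|^2+2\int_{r\geq R-1}f^2$. Sum over these tubes.
\end{proof}

\section{Extremal mapping tori}\label{examples}

In this section we prove the second part of Theorem~\ref{main}. We first build
a cusped manifold from a word, then prove a Poincar\'e inequality for it, and
finally fill the cusps.

An \emph{elementary move} on a pants decomposition removes one curve and
replaces it by a curve which meets it minimally, inside the one-holed torus or
four-holed sphere thus created. This subsurface is the \emph{support} of the
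move. The following is the Main Construction and Lemma 2.3 of \cite{A03},
together with the proof of that lemma.

\begin{theorem}[Agol]\label{agol}
Consider a closed path of $m$ elementary moves on $S$ in which no curve belongs
to all of the pants decompositions. Let $\gamma_i$ be the curve created by the
$i$-th move. The complement $N$ of the curves $\gamma_i\times\{i\}$ in
$S\times\mathbb{R}/m\mathbb{Z}$ has a complete hyperbolic metric of finite
volume. Totally geodesic thrice-punctured spheres cut $N$ into regions, one for
each move, of two isometry types made of one or two regular ideal octahedra.
The region of a move is bounded by the pants of its support before and after
the move. It has a rank one cusp for the old curve, for the new curve, and for
each boundary circle of the support.
\end{theorem}

The metric is obtained by gluing the regions, and the path may backtrack. The
cusp of $N$ at $\gamma_i$ is assembled from the rank one cusps which belong to
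this curve, from the move which creates it to the next move which removes it.
Truncate the cusps so that the thrice-punctured spheres are cut along
horocycles of length $\epsilon$, and let $N_0$ be the resulting compact
manifold. Each torus of $\partial N_0$ is a cyclic chain of flat annuli, one
for each rank one cusp. These annuli have geodesic boundary circles of length
$\epsilon$, and their heights belong to a fixed finite set. All points of $N$
of injectivity radius at least $\epsilon$ lie in the interior of $N_0$.

Glue $S$ from pairs of pants $Q_1,\dots,Q_h$ as follows. Glue two boundary
circles of $Q_1$ to each other, and do the same for $Q_h$. For $2\leq j\leq h$,
glue $Q_{j-1}$ to $Q_j$ along one circle if $j$ is even and along two circles
if $j$ is odd. In the resulting pants decomposition $P$, let $P_j$ be the set
of curves between $Q_{j-1}$ and $Q_j$, and let $P_1$ and $P_{h+1}$ consist of
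the curves along which $Q_1$ and $Q_h$ are glued to themselves. For $i\neq j$,
a curve of $P_i$ and a curve of $P_j$ border a common pair of pants if and only
if $|i-j|=1$.

Fix an elementary move for each curve of $P$. For $1\leq j\leq h+1$ let $a_j$
be the closed path based at $P$ which, for each curve of $P_j$ in turn,
performs this move and then undoes it. For an integer $k\geq2$ put
$n_j=k^{2^{h-j}}$ and define words in the letters $a_j$ by
\[
w_0=\emptyset,\qquad w_j=(a_jw_{j-1})^{n_j}\quad(1\leq j\leq h),\qquad
w=a_{h+1}w_h .
\]
Their lengths satisfy $|w_j|\asymp n_1\cdots n_j=k^{2^h-2^{h-j}}$, and so
\begin{equation}\label{count}
n_j|w_j|\asymp k^{2^h},\qquad|w|\asymp k^{2^h-1}.
\end{equation}
Every letter occurs in $w$, so Theorem~\ref{agol} applies to the path $w$. It
gives a manifold $N$ with $\vol(N)\asymp k^{2^h-1}$.

Each occurrence of a letter in $w$ determines a \emph{block} of $N_0$, the
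union of the two or four truncated regions of its moves. Blocks are compact
connected manifolds with corners, and their isometry types belong to a finite
list independent of $k$. Write $f_Z$ for the mean of a function $f$ on a set
$Z$. The Poincar\'e and trace inequalities give
\begin{equation}\label{block}
\int_B(f-f_B)^2+(f_A-f_B)^2\preceq\int_B|\nabla f|^2
\end{equation}
for every block $B$ and each of its annuli $A\subset\partial N_0$.

Let $B$ be a block with letter $a_{j+1}$, where $1\leq j\leq h$. This letter is
followed in $w$ by a copy of $w_j$. Call the $n_j$ blocks with letter $a_j$ in
this copy the \emph{children} of $B$. This makes the set of blocks a rooted
tree of height $h$, in which $B$ has $|w_j|$ descendants.

Choose a curve of $P_{j+1}$, and let $C_B$ be the cusp of the copy of this
curve which is created in $B$. The copy survives until the cyclically next
occurrence of $a_{j+1}$. In between, only the letters $a_j$ and $a_{j+2}$
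contribute annuli to $\partial C_B$. The former are exactly the children of
$B$, and the latter occurs at most once. Hence $\partial C_B$ is a chain of
$\asymp n_j$ annuli, which includes an annulus of $B$ and an annulus of each
child of $B$. Different blocks $B$ give different cusps.

The next lemma says that a cusp conducts better than its boundary by a
logarithmic factor.

\begin{lemma}\label{cusp}
Let $\Sigma$ be a torus of $\partial N_0$ made of $\asymp n$ annuli, where
$n\geq2$. Let $Z=\Sigma\times[0,\log n]$, with the metric
$e^{-2s}g_\Sigma+ds^2$, be the adjacent part of the cusp. For any two of the
annuli $A,A'$ and every smooth function $f$ on $Z$,
\[(f_A-f_{A'})^2\preceq\frac{n}{\log n}\int_Z|\nabla f|^2 .\]
\end{lemma}

\begin{proof}
The energy of $f$ equals
\[E=\int_0^{\log n}\!\!\int_\Sigma
\bigl(|\nabla_\Sigma f|^2+e^{-2s}(\partial_sf)^2\bigr).\]
So there is $t\leq\frac14\log n$ with
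$\int_\Sigma|\nabla_\Sigma f(\cdot,t)|^2\leq4E/\log n$. Average $f(\cdot,t)$
over the closed geodesics of length $\epsilon$ which foliate the annuli. This
gives a function on a circle of length $\preceq n$, and by the Cauchy--Schwarz
inequality the square of its oscillation is $\preceq nE/\log n$. Hence
\[(f_{A\times\{t\}}-f_{A'\times\{t\}})^2\preceq nE/\log n .\]
The Cauchy--Schwarz inequality in the variable $s$ gives
$(f_A-f_{A\times\{t\}})^2\preceq e^{2t}E\leq\sqrt n\,E$, and likewise for
$A'$. As $\sqrt n\preceq n/\log n$, the lemma follows.
\end{proof}

Let $K$ be the closed neighborhood of $N_0$ of radius $\log n_1$ in $N$.

\begin{proposition}\label{poincare}
For every smooth function $f$ on $K$ there is $a\in\mathbb{R}$ with
\[\int_{N_0}(f-a)^2\preceq\frac{k^{2^h}}{\log k}\int_K|\nabla f|^2 .\]
\end{proposition}

\begin{proof}
For a block $B$ with letter $a_{j+1}$, $1\leq j\leq h$, let $K_B$ be the union
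of $B$, its children and $C_B\cap K$. Almost every point of $K$ lies in at most
two of these sets. Since $k\leq n_j\leq n_1$, Lemma~\ref{cusp} and
\eqref{block} show that every child $B'$ of $B$ satisfies
\[(f_{B'}-f_B)^2\preceq\frac{n_j}{\log k}\int_{K_B}|\nabla f|^2 .\]
Let $a$ be the mean of $f$ on the root block. For any block $B''$, the number
$f_{B''}-a$ is a sum of at most $h$ such differences, one for each ancestor $B$
of $B''$. A given $B$ with letter $a_{j+1}$ is an ancestor of $|w_j|$ blocks,
and $n_j|w_j|\asymp k^{2^h}$ by \eqref{count}. Therefore
\[
\sum_{B''}(f_{B''}-a)^2\preceq\frac{k^{2^h}}{\log k}\sum_B\int_{K_B}|\nabla f|^2
\preceq\frac{k^{2^h}}{\log k}\int_K|\nabla f|^2 .
\]
The blocks have bounded volume, so one more use of \eqref{block} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Fix $k$, and perform $1/q$ surgery on each of the curves
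$\gamma_i\times\{i\}$, with the framing given by the fiber containing it. Each
surgery amounts to cutting along that fiber and regluing by a power of a Dehn
twist. So the result is a mapping torus with fiber $S$.

We use Thurston's hyperbolic Dehn filling theorem in the following form
\cite[Chapter 5]{T80}, \cite[Chapter E]{BP92}. As the lengths of all filling
slopes tend to infinity, the filled manifolds are eventually hyperbolic, and
their volumes tend to $\vol(N)$. Moreover, they admit smooth embeddings of $K$
with bilipschitz constants tending to $1$, such that eventually every point of
injectivity radius at least $10\epsilon$ is the image of a point of injectivity
radius at least $\epsilon$.

Taking $q$ large in terms of $k$, we obtain a hyperbolic mapping torus $M=M_k$
of genus $g$ with $\vol(M)\asymp k^{2^h-1}$, and a $2$-bilipschitz embedding
$K\to M$ under which the image of $N_0$ contains the thick part $M_0$. Let $f$
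be a smooth function on $M$. Apply Proposition~\ref{poincare} to its pullback
to $K$, and then Lemma~\ref{tube} to $f-a$. This gives
\[
\int_M(f-a)^2\leq3\int_{M_0}(f-a)^2+2\int_M|\nabla f|^2
\preceq\frac{k^{2^h}}{\log k}\int_M|\nabla f|^2 .
\]
Thus $\log k/k^{2^h}\preceq\lambda_1(M_k)$. Since
$\vol(M_k)^\alpha\asymp k^{2^h}$ and $\log\vol(M_k)\preceq\log k$, the theorem
follows.
\end{proof}

\end{document}
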